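# Triple point and exact phase diagram of the EGUP corrected RN-AdS black hole with quintessence matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the equilibrium phase diagram of the Reissner-Nordström anti-de Sitter (RN-AdS) black hole with quintessence under the extended generalized uncertainty principle (EGUP), without expanding in the deformation parameters. Away from the minimal length there are exactly three possibilities: no transition, one coexistence line, or three lines meeting at a unique small/intermediate/large triple point. The triple point occurs for every barotropic index $-1<\omega_q<-1/3$, even with arbitrarily weak quintessence. It is impossible at $\omega_q=-1/3$ and $\omega_q=-1$, and also when either the quintessence or the large-scale deformation is removed. We derive an upper bound on the quintessence parameter that allows a triple point. When the product of the two deformation parameters is small, the bound is sharp and marks a tricritical point with $\delta=5$. We also explain the reported shift of the transition point of this black hole towards zero radius.

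## 1. Introduction

The work of Bekenstein and Hawking [1,2] made black holes thermodynamic systems. When the cosmological constant is treated as a pressure, the RN-AdS black hole behaves like a van der Waals fluid, with two phases and one critical point [3]. Triple points require further ingredients, such as rotation in higher dimensions [4] or nonlinear electrodynamics [5].

Kiselev's quintessence matter (QM) [6] does not by itself add a phase. It shifts the van der Waals transition [7] and removes it above a maximal charge [8]. A different modification comes from the EGUP [9], which combines the generalized uncertainty principle (GUP) at short distances with the extended uncertainty principle (EUP) at long distances. Following the asymptotically flat study [10], Tan [11] computed the EGUP corrections for the RN-AdS black hole with QM. That paper found no qualitative difference between $\omega_q=-1/3$ and $\omega_q=-2/3$. It also reported that the transition point moves to almost zero radius, and left the reason open.

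Several related results are known. The GUP produces extra critical points and reentrant transitions when the charge is comparable to the minimal length [12,13]. The EUP imitates an AdS pressure [14]. Sekhmani et al. [15] studied the EUP limit of the present model with a truncated entropy, and found two-phase behaviour at $\omega_q=-2/3$ but not at $\omega_q=-1/3$ for sample parameters. With the full EGUP, van der Waals behaviour was found numerically for RN-AdS black holes in dark matter [16] and Kerr-Newman black holes with QM [17]. Saka et al. [18] obtained the exact entropy and classified the heat capacity poles of the Kehagias-Sfetsos black hole.

Here we show that the EGUP and QM together produce a third stable phase and a triple point, which to our knowledge has not been found before. We also classify the global phase diagram for all $\omega_q$ in $(-1,-1/3)$.

Section 2 fixes the model. Section 3 treats the temperature, entropy, heat capacity and pressure, and proves the results. Section 4 concludes. We use natural units.

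## 2. A brief review of EGUP and quintessence

The EGUP is

$$\Delta x\,\Delta p\ge\tfrac12\left[1+b(\Delta p)^2+a(\Delta x)^2\right],\qquad a=\frac{\alpha}{L^2},\quad b=\beta l_p^2, \tag{1}$$

with $\alpha,\beta\ge0$ and $\mu\equiv ab<1$. The GUP is the case $\alpha=0$ and the EUP is the case $\beta=0$. For $\Delta x=2r_+$, the smallest allowed momentum uncertainty is

$$\Delta p=\frac{1+4ar_+^2}{2r_++\sqrt{4(1-\mu)r_+^2-b}},\qquad r_+\ge r_{\min}=\frac12\sqrt{\frac{b}{1-\mu}}. \tag{2}$$

Write $s=-3\omega_q-1\in[0,2]$ and $P=3/(8\pi l^2)$. The metric function and the mass are

$$F=1-\frac{2M}{r}+\frac{Q^2}{r^2}+\frac{r^2}{l^2}-\chi r^s,\qquad M=\frac{r_+}{2}+\frac{Q^2}{2r_+}+\frac{4\pi}{3}Pr_+^3-\frac{\chi}{2}r_+^{s+1}, \tag{3}$$

with $Q>0$ and $\chi\ge0$. We adopt the corrected temperature and the first law of Ref. [11],

$$T=\frac{2\Delta p}{\pi}\frac{\partial M}{\partial r_+},\qquad dS=\frac{dM}{T}. \tag{4}$$

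At fixed $T,P,Q,\chi$, a black hole is a stationary point of $G(r_+)=M-TS$. It is locally stable if it is a local minimum, and in equilibrium if it is a global minimum.

An equilibrium radius is always an outer horizon. Indeed, for $r>r_+$ we have $rF(r)/2=M(r)-M(r_+)\ge T[S(r)-S(r_+)]>0$.

## 3. EGUP corrected phase structure of the RN-AdS black hole with quintessence

### 3.1 Temperature and entropy

For $\alpha>0$ we use the reduced variables

$$\rho=2\sqrt a\,r_+,\quad q=2\sqrt a\,Q,\quad c=\frac{(s+1)\chi}{(4a)^{s/2}},\quad \tau=\frac{\pi T}{\sqrt a},\quad \Pi=\frac{2\pi P}{a},$$

and the abbreviations

$$y=\rho^2,\quad y_0=\rho_0^2=\frac{\mu}{1-\mu},\quad z=\frac{y_0}{y},\quad u=\frac{y-1}{y+1},\quad D=\rho\,\partial_\rho .$$

Eq. (4) becomes

$$\tau=\frac{1-q^2/y+\Pi y-c\rho^s}{w},\qquad w=\frac{\rho(1+v)}{1+y},\qquad v=\sqrt{(1-\mu)(1-z)}. \tag{5}$$

The entropy is $S=\pi\Sigma/(4a)$ with $\partial_\rho\Sigma=w$. Up to a constant,

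$$\Sigma=\sqrt{1-\mu}\,\operatorname{arcosh}(\rho/\rho_0)-\ln w. \tag{6}$$

In the EUP limit $\Sigma=\ln(1+y)$, which is the Rényi entropy [19]. The reduced free energy $\mathcal G=4\sqrt a\,G$ satisfies

$$\partial_\rho\mathcal G=y\,[\Pi-\Pi_\tau(\rho)],\qquad \Pi_\tau(\rho)=\frac{\tau w-1+q^2/y+c\rho^s}{y}, \tag{7}$$

so $\Pi=\Pi_\tau(\rho)$ is the equation of state.

**Theorem 1.** *At any $T,P>0$ there are at most three locally stable black holes. There are at most two if $\alpha=0$, or $\chi=0$, or $\omega_q\in\{-1,-1/3\}$.*

*Proof.* We use the Descartes-Laguerre rule [20], as Ref. [5] does for polynomials. A convergent series in decreasing real powers of $\rho$ has at most as many zeros as its coefficients have sign changes. Expanding $v$ for $\rho>\rho_0$ gives

$$\begin{aligned}(1+y)\,\partial_\rho\mathcal G={}&\Pi\rho^4-c\rho^{s+2}+(1+\Pi)\rho^2-\left[c\rho^s+\tau(1+\sqrt{1-\mu})\rho\right]\\&+(1-q^2)+d_1\rho^{-1}-q^2\rho^{-2}+\sum_{k\ge2}d_k\rho^{1-2k},\end{aligned}$$

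with all $d_k\ge0$. There are at most six sign changes, hence at most three minima.

If $c=0$, or $s=0$, or $s=2$ with $\Pi\ge c$, there are at most four changes. If $s=2$ and $\Pi<c$ there are at most five, but then $\mathcal G$ decreases at infinity and three minima would require six zeros. For $\alpha=0$, the expansion of $2\,\partial M/\partial r_+-\pi T\big(2r_++\sqrt{4r_+^2-b}\big)$ has at most four sign changes. ∎

From now on $\alpha>0$, $\chi>0$ and $0<s<2$. We also stay away from the minimal length by assuming

$$Q^2\ge3r_{\min}^2,\qquad \Pi<\bar\Pi\equiv\Pi_0(\bar\rho),\qquad \bar\rho^2=\tfrac43y_0 . \tag{8}$$

We call such charges *admissible*. The pressure condition holds whenever $l\ge2r_{\min}$. Neither condition is a restriction when $\beta=0$.

On $[\rho_0,\bar\rho]$ we have $\Pi_\tau\ge\Pi_0\ge\bar\Pi$, so $\mathcal G$ decreases there. Only $\rho>\bar\rho$ matters.

### 3.2 Heat capacity

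Define

$$g=1-\frac{2q^2}{y}-A\rho^s,\qquad A=\frac{2-s}{2}\,c,\qquad K=(2-D)w .$$

Then

$$yD\Pi_\tau=2g-\tau K,\qquad C_P=\frac{\pi}{4a}\,\frac{\tau\rho w^2}{\tau K-2g}. \tag{9}$$

From Eq. (5), $Dw/w=-u+vz/[(1+v)(1-z)]$. Since $v\le\sqrt{1-z}$,

$$-u\le Dw/w<(1-z)^{-1/2}. \tag{10}$$

Thus $K>0$ for $\rho\ge\bar\rho$. The heat capacity is negative exactly when $\tau$ lies below the spinodal temperature

$$\Theta(\rho)=2g/K .$$

The function $g$ is concave in $\ln\rho$. The set $\{g>0\}$ is therefore a bounded interval, contained in $y>2q^2\ge6y_0$. Maximizing $g$ shows that it is nonempty exactly when

$$\chi Q^s<\kappa_s\equiv\frac{4}{(4-s^2)(s+1)}\left(\frac{s}{2s+4}\right)^{s/2}. \tag{11}$$

This is the undeformed charge bound (cf. [8]), which the EGUP leaves unchanged.

If $0\le\tau\le\Theta(\rho)$, then $z\le1/6$, and Eq. (10) gives $\tau w\le\frac{20}{9}(1-2q^2/y)$. Hence

$$\Pi_\tau(\rho)\le\frac{11}{9y}-\frac{31q^2}{9y^2}+c\rho^{s-2}<\Pi_{\rm s}\equiv\frac1{9q^2}+c\,(2q^2)^{s/2-1}<\bar\Pi . \tag{12}$$

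This answers the question left open in Ref. [11]. In physical units, $C_P>0$ for all $T>0$ once

$$8\pi P\ge\frac{1}{9Q^2}+(s+1)\chi\,(2Q^2)^{s/2-1},$$

subject to (8). The same estimate holds for $s=0,2$ and for $\alpha=0$. The parameters of Ref. [11] satisfy (8) and give $8\pi P=3\pi/2$, while the right side is below $3$. The pressure used there is therefore supercritical, and $C_P$ can be negative only where $T<0$. There is no transition near $r_+=0$.

To describe lower pressures we need the shape of $\Theta$. It is controlled by

$$E=(D+2)K,\qquad J=(s-D)E .$$

**Lemma 1.** *Let $y\ge6y_0$. Then $E>0$, and $DE\ge0$ for $\rho\le1$. On $\rho\ge\max(1,\sqrt6\rho_0)$, the function $J$ increases up to a point $\rho_*$ and then decreases to zero. If $\rho_*$ is not the left end point, which is guaranteed for $y_0\le1/6$, then $D^2J(\rho_*)<0$.*

*Proof.* Put $w_0=2\rho/(1+y)$, $\gamma=1-\sqrt{1-\mu}$ and $\epsilon=(1-\gamma)/(2-\gamma)\le1/2$. Then

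$$\rho(w_0-w)=\frac{\mu}{1+v}=\frac{\gamma}{1-\epsilon(1-\sqrt{1-z})}=\gamma\Big(1+\sum_{k\ge1}e_kz^k\Big). \tag{13}$$

The $e_k$ are nonnegative and increase with $\epsilon$. At $\epsilon=1/2$ they equal $4^{-k}$ times the Catalan numbers, so $e_k\le1/(4k)$.

Let $n=2k+1$ and $b_k=n(n^2-4)e_kz^k$. For $z\le1/6$,

$$\sum2k\,b_k\le\tfrac12\sum\frac{n(n^2-4)}{6^k}<4,\qquad \sum2kn\,b_k\le\tfrac12\sum\frac{n^2(n^2-4)}{6^k}<20 .$$

In particular $\sum b_k<2$ and $\sum nb_k<6$.

Set $X=24u^4-36u^2+9$ and $Y=9u-6u^3$. Using $Dw_0=-uw_0$, $Du=1-u^2$ and $\rho w_0=1+u$, we find

$$\begin{aligned}\rho E&=(1+u)(5-2u^2)-3\gamma+\gamma\sum b_k/n,\\ \rho\,DE&=-(1+u)Y+\gamma\Big(3-\sum b_k\Big),\\ \rho\,DJ&=(1+u)(X-sY)+\gamma\Big[3(1+s)-\sum(s+n)b_k\Big].\end{aligned} \tag{14}$$

Since $1+u>2\mu\ge2\gamma$, the first line is positive. The second is nonnegative for $u\le0$. For the third we consider three ranges. When $u\le2/3$ we have $y_0\le5/6$, so $\gamma<0.27$.

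* For $0\le u\le1/4$, we have $X-sY>2.3$ and the $\gamma$ term exceeds $-0.81$. Hence $DJ>0$.
* For $u\ge2/3$, we have $X<-2.25$ and $Y\ge3$. The first term is below $-3(1+s)$, so $DJ<0$.
* For $1/4\le u\le2/3$, the polynomial $\partial_u[(1+u)X]$ is convex and $\partial_u[(1+u)Y]$ is concave. Their end values show that they are below $-13$ and above $5$, respectively. Therefore $D(\rho\,DJ)<-\frac59(13+5s)+0.27(20+4s)<0$.

So $DJ$ changes sign at most once, from positive to negative, and that zero is simple. Finally, $J=O(1/\rho)$ at infinity. ∎

Eq. (13) also gives a bound that we use below:

$$K\le(2-D)w_0,\qquad\text{so}\qquad\Theta\ge\frac{(1+y)^2\,g}{\rho(1+3y)}\quad\text{where } g>0. \tag{15}$$

Where $J>0$ on the range of Lemma 1, define

$$\mathcal A(\rho)=\frac{2}{s+2}\,\rho^{-s}\Big(1-\frac{sE}{J}\Big),\qquad A_*=\mathcal A(\rho_*). \tag{16}$$

Differentiation gives $D\mathcal A=\frac{2s}{s+2}\rho^{-s}E\,DJ/J^2$, and $\mathcal A\to0$ at infinity. Thus $A_*$ is the strict maximum of $\mathcal A$, and $0<A_*\rho_*^s<2/(s+2)$.

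**Lemma 2.** *On $\{g>0\}$, the function $\Theta$ has either one maximum, or two maxima separated by one minimum. The second case requires $A<A_*$.*

*Suppose in addition that $\rho_*$ is a stationary point of $\Theta$ in $\{g>0\}$ and is not the left end point in Lemma 1. Then it is a strict minimum if $A<A_*$. If $A=A_*$, it is a maximum with $D^2\Theta=D^3\Theta=0>D^4\Theta$.*

*Proof.* Applying $D+2$, and then $D-s$, to $\Theta K=2g$ gives

$$K\,D\Theta+E\,\Theta=4-2(s+2)A\rho^s, \tag{17}$$

$$K\,D^2\Theta+[2DK+(2-s)K]\,D\Theta=J\Theta-4s. \tag{18}$$

At a local minimum, the derivative of Eq. (17) gives $\Theta\,DE<0$, so $\rho>1$ by Lemma 1. Eq. (18) gives $J\Theta\ge4s$ at a minimum and $J\Theta\le4s$ at a maximum.

If there were two minima, there would be a maximum between them with a larger value of $\Theta$. Then $J$ would be smaller at that maximum than at both minima, contradicting Lemma 1. As $\Theta$ is analytic and vanishes at both ends of the interval, the first claim follows.

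At a stationary point with $J>0$, Eqs. (16) and (17) show that $J\Theta-4s$ has the sign of $\mathcal A-A$. At $\rho_*$, the case $A<A_*$ therefore gives $D^2\Theta>0$. The case $A=A_*$ gives $D^2\Theta=0$, and differentiating Eq. (18) then gives $D^3\Theta=0$ and $KD^4\Theta=\Theta\,D^2J<0$.

Finally, any minimum satisfies $A\le\mathcal A(\rho)\le A_*$. Equality throughout would put it at $\rho_*$, which we have just shown to be a maximum. ∎

### 3.3 Pressure and the phase diagram

Each maximum $\rho_i$ of $\Theta$ is a critical point of the equation of state, at $\tau_i=\Theta(\rho_i)$ and $\Pi=\Pi_{\tau_i}(\rho_i)$. Whether it appears in equilibrium is a global question.

**Theorem 2.** *Assume (8). If $\chi Q^s\ge\kappa_s$, there is no transition at $T>0$. Otherwise a coexistence line starts at $T=0$, $P>0$, and the diagram has one of two types.*

* *Type I: the line ends at a critical point.*
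* *Type Y: the line ends at a triple point. Two further lines leave that point, and each ends at its own critical point.*

*There are no other transitions. Type Y occurs if and only if $\Theta$ has two maxima and the critical point of the lower one is the unique global minimum of $G$ at its own $T$ and $P$. Each of the following conditions implies type Y:*

*(a) at some $\tau$, an equilibrium radius has radii with $\Theta>\tau$ on both sides of it;*

*(b) $\Theta$ has two maxima of equal height.*

*Proof.* We minimize over $\rho\ge\bar\rho$ and allow all $\Pi>0$. This changes nothing for $\Pi<\bar\Pi$, and by Eq. (12) the minimizer is unique for $\Pi\ge\Pi_{\rm s}$.

Call a radius *realized* at $\tau$ if it minimizes $\mathcal G$ for some $\Pi$. Limits of minimizers are minimizers. They move to the left as $\Pi$ grows, and they tend to infinity as $\Pi\to0$ because of the term $-c\rho^{s+1}/(s+1)$ in $\mathcal G$. The unrealized radii therefore form bounded open intervals, which we call *gaps*. The two end points of a gap coexist. We use two facts.

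(A) Every radius with $\Theta>\tau$ is unstable and so lies in a gap. Every gap contains such a radius, because $\Pi_\tau$ takes equal values at its ends.

(B) The inequality $K>0$ says that $\Sigma$ is strictly concave in $\rho^3$. A minimizer $\rho$ at $(\tau,\Pi)$ is therefore the *unique* minimizer at $(\tau+\eta,\ \Pi+\eta\,w(\rho)/\rho^2)$ for every $\eta>0$. In particular, gaps shrink as $\tau$ grows.

If $g\le0$ everywhere, there are no gaps. Otherwise, (A) gives exactly one gap whenever $\{\Theta>\tau\}$ is a nonempty interval, which includes $\tau=0$. If $\Theta$ has one maximum, this holds for all $\tau<\max\Theta$. No gap remains at $\tau=\max\Theta$, so the end points merge there. This is type I.

Now let $\Theta$ have maxima $\rho_1<\rho_2$, and let $\tau_-$ be the lower height. Let $\tau_t$ be the supremum of those $\tau<\tau_-$ for which $\rho_1$ and $\rho_2$ lie in the same gap. Taking the limit $\tau\uparrow\tau_t$ gives minimizers $\rho'\le\rho_1$ and $\rho''\ge\rho_2$ at a common pressure $\Pi_t$.

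*Case $\tau_t<\tau_-$.* Just above $\tau_t$, some radius between $\rho_1$ and $\rho_2$ is realized. In the limit, such a radius is realized at $\tau_t$. It lies between $\rho'$ and $\rho''$, so by monotonicity its pressure is $\Pi_t$. This is a triple point.

For $\tau_t<\tau<\tau_-$ there are exactly two gaps. By (B), the middle radius is now a unique minimizer, so the two gaps have different pressures. By (A), the gap around $\rho_i$ persists until $\tau=\Theta(\rho_i)$ and then closes on $\rho_i$. The middle radius separates $\rho_i$ from the other gap, so $\rho_i$ is then the unique minimizer. This is type Y.

*Case $\tau_t=\tau_-$.* There is exactly one gap for every $\tau<\max\Theta$, so the diagram is of type I. The lower critical point lies in $[\rho',\rho'']$ and cannot be a unique minimizer. A gap is present at $\tau_-$, so by (A) the two heights differ.

This proves the criterion and (b). Condition (a) forces two gaps at one temperature, which happens only in type Y. ∎

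In type Y the middle phase is a unique minimizer on an open set of $(T,P)$. Condition (a) then survives small changes of $Q$ and $\chi$, so the triple point needs no fine tuning.

### 3.4 Triple point and tricritical point

Define the threshold

$$\chi_*=\frac{2\,(4a)^{s/2}}{(2-s)(s+1)}\,A_* . \tag{19}$$

**Theorem 3.** *Let $\alpha>0$ and $-1<\omega_q<-1/3$, and consider the range (8).*

*(i) There is no triple point for $\chi\ge\chi_*$.*

*(ii) Suppose $\mu\le10^{-4/s}/20$, which includes the EUP limit. Then every $0<\chi<\chi_*$ has a triple point for an interval of admissible charges. At $\chi=\chi_*$ there is an admissible charge $Q_*$ for which the equilibrium critical point is tricritical, with $P-P_*\propto-(r_+-r_*)^5$ on the critical isotherm.*

*(iii) Suppose $3r_{\min}^2\le Q^2<(2-\sqrt3)^2L^2/(4\alpha)$. Then there is a triple point for all sufficiently small $\chi>0$.*

*Proof.* Part (i) follows from Lemma 2 and Theorem 2.

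(ii) Let $0<A\le A_*$, so that $A<1$. Start from

$$6q^2=\rho_a^2=10^{-4/s},\qquad \tau=\frac1{4q}.$$

This charge is admissible, and $\rho_a^s=0.01$, $\rho_a^2<0.01$ and $q<0.041$. Eq. (15) gives $\Theta(\rho_a)>0.26/q>\tau$.

For $\rho\le\rho_a$ we claim that $\tau w+q^2/y\ge1.08$. If $y\le0.9q^2$, the second term suffices. Otherwise $z\le1/2.7$, so $\tau w\ge0.44\rho/q$. The arithmetic-geometric mean inequality then gives the lower bound $3(0.22)^{2/3}>1.08$.

It follows that $\Pi_\tau\ge c+0.08/\rho_a^2>c+\tau$ for $\rho\le\rho_a$. For $\rho\ge1$ we have $w\le1$, so $\Pi_\tau<c+\tau$. At $\Pi=c+\tau$, all minimizers therefore lie in $(\rho_a,1)$.

If $\Theta>\tau$ somewhere in $\rho\ge1$, condition (a) gives type Y. If not, $\Theta$ attains its global maximum only in $\rho<1<\rho_*$. In that case increase $q$ at fixed $A$. As $q$ approaches the bound (11), the interval $\{g>0\}$ shrinks to the point $\hat\rho$ with $A\hat\rho^s=2/(s+2)$. Since $A\rho_*^s<2/(s+2)$, we have $\hat\rho>\rho_*$. By continuity, at some intermediate charge the maxima of $\Theta$ over $\rho\le\rho_*$ and over $\rho\ge\rho_*$ are equal and positive.

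If $A<A_*$, Lemma 2 shows that $\rho_*$ is not a maximum. There are then two maxima of equal height, and (b) gives type Y.

If $A=A_*$, type Y is excluded by (i), so the global maximum is at $\rho_*$ itself. By Lemma 2 it is quartic. Eq. (9) then shows that the critical isotherm is strictly decreasing and has a fifth-order inflection.

(iii) First set $\chi=0$. By Eq. (10), the logarithmic derivative of the zero-pressure temperature $(1-q^2/y)/w$ is at most $2q^2/(y-q^2)+u$. This is negative where $y>q^2$ and

$$y^2-(1-q^2)y+3q^2<0 .$$

For $q<2-\sqrt3$ both conditions hold at $\rho_a^2=(1-q^2)/2$. The radius $\rho_a$ is thus unstable at zero pressure and positive temperature.

Let $\tau_1$ be the maximum of $\Theta$ on $[\bar\rho,\rho_a]$. On that interval $\Pi_{\tau_1}$ is decreasing, and $\Pi_{\tau_1}(\rho_a)>0$. We can therefore choose $\tau$ slightly below $\tau_1$, and $\Pi>0$, such that $\Pi_\tau>\Pi$ on the whole interval. All minimizers then lie to the right of a radius with $\Theta>\tau$.

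At $\chi=0$ we have $\Theta\to\infty$ as $\rho\to\infty$, so they also lie to the left of such a radius. Both statements persist for small $\chi>0$, because $\Pi\rho^3$ dominates $c\rho^{s+1}$ at infinity. Condition (a) gives type Y. ∎

**The EUP limit.** For $\beta=0$ the threshold is explicit. Let $u_*$ be the root in $(1/4,2/3)$ of

$$8u^4+2su^3-12u^2-3su+3=0 .$$

Then Eqs. (14), (16) and (19) give

$$\chi_*=\frac{4}{(4-s^2)(s+1)}\left(\frac{4\alpha}{L^2}\,\frac{1-u_*}{1+u_*}\right)^{s/2}\frac{9u_*-6u_*^3}{9u_*-6u_*^3+s(5-2u_*^2)} . \tag{20}$$

For $\omega_q=-2/3$ this can be checked independently. In that case $y(1+y)\,\partial_\rho\mathcal G$ is a sextic with no linear term. Equating it to $\Pi_*(\rho-\rho_*)^5(\rho+\rho_*/5)$ gives

$$y_*^3+15y_*^2-45y_*+5=0,\qquad \Pi_*=\frac1{9y_*-1},$$

$$q_*^2=\tfrac15\Pi_*y_*^3,\qquad c_*=\tfrac{24}{5}\Pi_*\rho_*,\qquad \tau_*=4\Pi_*\rho_*\big(y_*-\tfrac35\big).$$

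The root with $\tau_*>0$ is $y_*\simeq2.461$, so

$$\chi_*\simeq0.356\,\frac{\sqrt\alpha}{L},\quad Q_*\simeq0.188\,\frac{L}{\sqrt\alpha},\quad T_*\simeq0.176\,\frac{\sqrt\alpha}{L},\quad P_*\simeq0.00753\,\frac{\alpha}{L^2}.$$

The value of $\chi_*$ agrees with Eq. (20).

**The parameters of Ref. [11].** Take $l_p=L=1$, $Q=0.3$, $0<\alpha\le0.1$ and $0\le\beta\le0.1$. Theorem 3(iii) applies to all of these values. Weak quintessence therefore produces a triple point at $\omega_q=-2/3$, whereas Theorem 1 forbids one at $\omega_q=-1/3$.

A triple point also occurs at the value $\chi=0.1$ used there. Take $\alpha=0.1$, any $\beta\le0.1$, and $\omega_q=-1/2$. Then $q^2=0.036$, $c\simeq0.1886$ and $\mu\le0.01$. We check condition (a) at $\tau=1.04$ and $\Pi=0.01$.

* Eq. (15) gives $\Theta(0.4)>1.046$ and $\Theta(16)>2.3$.
* For $\rho\le0.18$, we have $y\Pi_\tau>q^2/y-1>0.1$.
* For $0.18\le\rho\le0.4$, the concave function $1+\sqrt{0.99-0.01/y}-1.69(1+y)$ of $y$ is positive at both ends, so $w\ge1.69\rho$. Hence $y\Pi_\tau\ge2.05\rho+0.036/y-1>0.006$.
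* For $\rho\ge16$, we have $\Pi_\tau<c\rho^{-3/2}<0.003$.

Thus $\Pi_\tau>\Pi$ for $\rho\le0.4$ and $\Pi_\tau<\Pi$ for $\rho\ge16$. The equilibrium radius lies between two radii with $\Theta>\tau$, and the diagram is of type Y.

## 4. Conclusion

Away from the minimal length, the EGUP corrected RN-AdS black hole with QM has exactly three possible phase diagrams. The richest has three stable phases, one triple point and two critical points.

The third phase comes from the combination of the two modifications. The EUP term makes the temperature rise again beyond the charge scale, which creates one van der Waals loop. Quintessence pulls the temperature down at larger radii, until the AdS pressure turns it up and creates a second loop. This needs $\alpha>0$, $\chi>0$ and $-1<\omega_q<-1/3$.

For small $\alpha\beta l_p^2/L^2$, a triple point exists for some admissible charge if and only if $0<\chi<\chi_*$, and the threshold is a tricritical point. The $\beta=0$ results apply equally to the Rényi entropy. Ref. [11] did not see this structure because its pressure was supercritical.

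Our results take the temperature prescription (4) as given. Sharpness of $\chi_*$ is proved only for $\mu\le10^{-4/s}/20$, and the edges of the charge window are determined only implicitly, by the criterion of Theorem 2. Outside the range (8), where the cutoff effects of Refs. [12,13] can arise, we have proved only Theorem 1.
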